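\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,lmodern,microtype}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathsf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\tZ}{\widetilde{\Z}}
\newcommand{\bring}{\cat{BRing}}
\newcommand{\cbring}{\cat{cBRing}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

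\title{Binomial rings and principal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Horel's theorem that the cosimplicial binomial ring of cochains on a connected space of finite type determines its Bousfield--Kan completion. The only computation involved is the surjectivity of the finite difference operator.
\end{abstract}

\maketitle

The purpose of this paper is to simplify the proof of an integral analogue of Sullivan's rational homotopy theory. For a simplicial set $X$, the functions $X_n\to\Z$ form a cosimplicial ring $\Z^X$, and this ring is closed under the operations $a\mapsto\binom{a}{k}$. Horel discovered that, once these operations are remembered, a nilpotent space of finite type can be reconstructed from its cochains.

\begin{theo*}[Horel \cite{horel}]
\leavevmode
\begin{enumerate}
\item Cosimplicial binomial rings carry a model structure whose weak equivalences are the quasi-isomorphisms. We write $c\mathcal{BR}ing$ for its underlying $\infty$-category.
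\item The functor $\mathcal{S}\to c\mathcal{BR}ing\op$ that sends $X$ to $\Z^X$ has the right adjoint
\[A\mapsto\langle A\rangle=\map_{c\mathcal{BR}ing}(A,\Z).\]
\item If $X$ is connected and of finite type, the unit $X\to\langle\Z^X\rangle$ is equivalent, under $X$, to the Bousfield--Kan completion $X\to\Z_\infty X$. If $X$ is moreover nilpotent, the unit is a weak equivalence.
\end{enumerate}
\end{theo*}

The substance of the theorem is in (3). The original proof begins with $K(\Z,1)$, by computing a cobar construction. It reaches $K(\Z,n)$ through the Eilenberg--Moore theorem and the conservativity of the bar construction, and nilpotent spaces through their Postnikov towers. Both steps require a comparison between homotopy colimits of binomial rings and of commutative rings. The general case is then deduced using Isaksen's model structures on pro-spaces.

We need none of these steps. Instead we build a cofibrant replacement of $\Z^X$ by attaching cells, in the same way for every $X$. On the side of spaces, attaching cells amounts to forming a principal fibration $Y'\to Y$ whose structure group $L$ is connected and of the form $\Z^r$ in each degree. The key point is that, if polynomial cochains compute the cohomology of $Y$, then they compute that of $Y'$ (Proposition \ref{prop:cells}). To see this, we let $L$ act on the quotient of all cochains by the polynomial ones. This quotient has no higher group cohomology, because the operator $a(t)\mapsto a(t+1)-a(t)$ is onto. Since $L$ is connected, a nonzero cohomology class of lowest degree would then come from $Y$, where there is none. It remains to choose the cells so as to kill all the relative homology at each stage. The resulting tower of spaces converges to $\Z_\infty X$.

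\subsection*{Related work}

The closest earlier work is that of Ekedahl \cite[Section 2]{ekedahl}. The idea of modelling a space by a tower of principal fibrations with polynomial structure maps is his, and he proves Proposition \ref{prop:cells} for the towers that arise from Postnikov systems. His argument combines a calculation for $K(\Z,1)$, a spectral sequence for twisted cartesian products and Zeeman's comparison theorem. Section \ref{section:cells} replaces all three. Looking at a class of lowest degree is the usual device behind comparison theorems; what appears to be new is its use together with the translation action.

The case of Eilenberg--MacLane spaces is also treated by To\"en \cite{toenprobleme}. Kubrak, Shuklin and Zakharov \cite{ksz} prove the nilpotent case of the theorem for derived binomial rings, with their own calculation for $K(\Z,n)$ followed by Horel's Postnikov induction. Antieau \cite{antieau} proves another variant by means of the arithmetic fracture square. These models are compared in \cite{ahkn}. A model by coalgebras is proposed in \cite{stelzer}.

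Our proof of (1) and (2) is the standard one, as in \cite{horel,toenchamps}. The way of killing relative homology in Section \ref{section:main} goes back to Dror and Dwyer \cite{drordwyer} (see also \cite{farjoun}). Lemma \ref{lemm:tower} is an easy case of the tower lemma of Bousfield and Kan \cite[III.6]{bk}, and we include a proof.

\subsection*{Conventions}

Rings are commutative and unital. A space is a simplicial set, and $\mathcal{S}$ is the $\infty$-category of spaces. A space is of \emph{finite type} if each of its integral homology groups is finitely generated. Nilpotent spaces are connected. A \emph{lattice} is a finitely generated free abelian group, and $P^\vee=\Hom(P,\Z)$. The cohomology of a cosimplicial abelian group $A$ is that of its normalized complex $NA$. For a pointed space $X$, we write $\tZ X$ for the reduced free simplicial abelian group on $X$.

\section{Binomial rings}

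\begin{defi}
A torsion-free ring $B$ is \emph{binomial} if the element $\binom{b}{k}=b(b-1)\cdots(b-k+1)/k!$ of $B\otimes\Q$ lies in $B$ for all $b\in B$ and $k\geq 0$.
\end{defi}

Binomial rings form a full subcategory $\bring$ of the category of rings. It is reflective \cite{elliott} and closed under filtered colimits, hence locally presentable.

\begin{nota}
For a lattice $P$, let $\Num(P)\subset\Z^P$ be the binomial ring of those functions $P\to\Z$ that are given by polynomials with rational coefficients.
\end{nota}

If $x_1,\ldots,x_r$ are coordinates on $P$, the products $\binom{x_1}{k_1}\cdots\binom{x_r}{k_r}$ form a basis of $\Num(P)$ \cite[Lemma 2.2]{elliott}. So for binomial $B$, any ring map $\Q[x_1,\ldots,x_r]\to B\otimes\Q$ that sends the $x_i$ into $B$ sends $\Num(P)$ into $B$. In other words,
\begin{equation}\label{eq:free}
\Hom_{\bring}(\Num(P),B)\cong\Hom_{\cat{Ab}}(P^\vee,B).
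\end{equation}
In particular $\Hom_{\bring}(\Num(P),\Z)=P$, and $\Num(P\oplus L)$ is the coproduct of $\Num(P)$ and $\Num(L)$ in $\bring$.

\begin{lemm}\label{lemm:difference}
Let $P$ and $L$ be lattices, and let $L$ act by translation on $Q=\Z^{P\oplus L}/\Num(P\oplus L)$. Then $H^0(L;Q)=\Z^P/\Num(P)$, and $H^p(L;Q)=0$ for $p>0$.
\end{lemm}

\begin{proof}
Let $A$ be either $\Z^{P\oplus L}$ or $\Num(P\oplus L)$. Its invariants are $\Z^P$ or $\Num(P)$ respectively. By the long exact sequence, it suffices to show that $H^p(L;A)=0$ for $p>0$. We use induction on the rank of $L$, the case $L=0$ being trivial.

Write $L=L'\oplus\Z$ and let $t$ be the last coordinate. The cohomology of $\Z$ with coefficients in $A$ consists of the kernel and the cokernel of the operator $(Da)(t)=a(t+1)-a(t)$. This operator is onto: for arbitrary functions by summation, and for polynomials because $D\binom{t}{k+1}=\binom{t}{k}$. Hence $H^*(L;A)\cong H^*(L';\ker D)$ by the Hochschild--Serre spectral sequence. As $\ker D$ is $\Z^{P\oplus L'}$ or $\Num(P\oplus L')$, the induction hypothesis applies.
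\end{proof}

\section{Cosimplicial binomial rings}

In this section we prove parts (1) and (2) of the theorem.

For a cosimplicial abelian group $A$ and a space $S$, let $A^S$ be the cosimplicial abelian group $[n]\mapsto\Hom_{\cat{Set}}(S_n,A^n)$. It is the diagonal of a bicosimplicial group, so the Eilenberg--Zilber theorem \cite[Theorem 8.5.1]{weibel} provides a natural first quadrant spectral sequence
\[H^i(S;H^j(A))\Longrightarrow H^{i+j}(A^S).\]
We read off the following two facts.

\begin{lemm}\label{lemm:EZ}
\leavevmode
\begin{enumerate}
\item The map $A\to A^{\Delta^1}$ is a quasi-isomorphism.
\item Suppose that $S$ is connected and that $H^j(A)=0$ for $j<q$. Then $H^j(A^S)=0$ for $j<q$, and evaluation at any vertex of $S$ is an isomorphism $H^q(A^S)\to H^q(A)$.\qed
\end{enumerate}
\end{lemm}

Let $\cbring$ be the category of cosimplicial binomial rings. Its limits and colimits are formed degreewise.

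\begin{theo}\label{theo:model}
The quasi-isomorphisms and the degreewise surjections are the weak equivalences and the fibrations of a model structure on $\cbring$.
\end{theo}

\begin{proof}
We use Quillen's path object argument \cite[2.5 and 2.6]{bergermoerdijk}. It says that a cofibrantly generated model structure on a locally presentable category can be transferred along a right adjoint $N$ that preserves filtered colimits, provided that the source of $N$ is locally presentable and that all its objects are fibrant and have functorial path objects. Here a map is declared to be a weak equivalence or a fibration if its image under $N$ is one.

Let $\cat{Ch}$ be the category of unbounded complexes of abelian groups, with the projective model structure \cite[Theorem 2.3.11]{hovey}. Normalization $N:\cbring\to\cat{Ch}$ preserves limits and filtered colimits, so it has a left adjoint $F$. By the Dold--Kan correspondence, the transferred classes are those of the statement. Every object is fibrant, and $A\to A^{\Delta^1}\to A\times A$ is a path object by Lemma \ref{lemm:EZ}(1).
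\end{proof}

For $A\in\cbring$, let $\Spec A$ be the space $[n]\mapsto\Hom_{\bring}(A^n,\Z)$. Exchanging variables gives a natural bijection
\[\Hom_{\cbring}(A,\Z^X)\cong\Hom_{\cat{sSet}}(X,\Spec A).\]

\begin{prop}\label{prop:adjunction}
The functor $X\mapsto\Z^X$ from $\cat{sSet}$ to $\cbring\op$ is left Quillen. The induced right adjoint $c\mathcal{BR}ing\op\to\mathcal{S}$ is $A\mapsto\map_{c\mathcal{BR}ing}(A,\Z)$. If $C\to\Z^X$ is a weak equivalence with $C$ cofibrant, the unit at $X$ is represented by the adjoint map $X\to\Spec C$.
\end{prop}

\begin{proof}
The functor takes injections to degreewise surjections and weak equivalences to quasi-isomorphisms, so it is left Quillen. The derived functors form an adjunction of $\infty$-categories \cite{mazelgee}, whose unit is the derived unit described in the statement. Its right adjoint $R$ satisfies $RA\simeq\map_{\mathcal{S}}(*,RA)\simeq\map_{c\mathcal{BR}ing}(A,\Z)$.
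\end{proof}

If $M$ is a simplicial lattice, applying $\Num$ in each degree gives an object $\Num(M)$ of $\cbring$, and $\Spec\Num(M)=M$.

\begin{lemm}\label{lemm:cofibration}
A degreewise surjection $E\to M$ of simplicial lattices induces a cofibration $\Num(M)\to\Num(E)$. In particular, $\Num(E)$ is always cofibrant.
\end{lemm}

\begin{proof}
By \eqref{eq:free}, this map is the image of $N(M^\vee)\to N(E^\vee)$ under the left Quillen functor $F$. The latter map is injective, and its cokernel $N(L^\vee)$ is degreewise free, where $L$ is the kernel of $E\to M$. A complex of free abelian groups is a direct sum of two-term complexes of free groups, hence cofibrant. A degreewise split injection with cofibrant cokernel is a cofibration of $\cat{Ch}$ \cite[Proposition 2.3.9]{hovey}. For the last claim, take $M=0$.
\end{proof}

\section{Polynomial cochains on a principal fibration}\label{section:cells}

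Let $L$ be a simplicial abelian group. An \emph{$L$-module} is a cosimplicial abelian group $Q$ with an additive action of $L_n$ on $Q^n$ for each $n$, such that
\[\theta_*\big((\theta^*g)\cdot a\big)=g\cdot\theta_*a\qquad\text{for all }\theta:[m]\to[n],\ g\in L_n,\ a\in Q^m.\]
For instance, if $L$ acts on a space $Y$, then $\Z^Y$ is an $L$-module with $(g\cdot a)(y)=a(y+g)$. The invariants $H^0(L_n;Q^n)$ form a cosimplicial subgroup of $Q$.

\begin{lemm}\label{lemm:lowest}
Let $L$ be connected, and let $Q$ be an $L$-module such that $H^p(L_n;Q^n)=0$ for all $p>0$ and all $n$. If the invariants of $Q$ have zero cohomology, then so does $Q$.
\end{lemm}

\begin{proof}
As $n$ varies, the standard complexes computing $H^*(L_n;Q^n)$ assemble into a complex of cosimplicial abelian groups
\[Q\xrightarrow{\ \delta\ }Q^{L}\longrightarrow Q^{L\times L}\longrightarrow\cdots,\qquad(\delta a)(g)=g\cdot a-a.\]
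Let $I_p\subset Q^{L^p}$ be the kernel of the differential, so that $I_0$ consists of the invariants. The hypothesis gives short exact sequences
\[0\to I_p\to Q^{L^p}\to I_{p+1}\to 0\qquad(p\geq 0).\]

Assume by induction that $H^j(Q)=0$ for $j<q$. By Lemma \ref{lemm:EZ}(2), the same holds for every $Q^{L^p}$. Thus $H^{j-1}(I_{p+1})\to H^j(I_p)$ is onto for $j<q$. Induction on $j$ shows that $H^j(I_p)=0$ for all $j<q$ and all $p$. In particular $H^{q-1}(I_2)=0$, so $H^q(I_1)\to H^q(Q^L)$ is injective, and the sequence
\[H^q(I_0)\to H^q(Q)\xrightarrow{\ \delta\ }H^q(Q^L)\]
is exact. Its first term is zero by assumption. Its second map is also zero, because $(\delta a)(0)=0$ and evaluation at $0\in L$ is an isomorphism on $H^q$ by Lemma \ref{lemm:EZ}(2). Therefore $H^q(Q)=0$.
\end{proof}

The following definition is adapted from Ekedahl's numerical spaces.

\begin{defi}
A cofibrant object $C$ of $\cbring$ is a \emph{numerical model} if
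\begin{enumerate}
\item each $C^n$ is isomorphic to $\Num(P)$ for some lattice $P$,
\item the evaluation map $C\to\Z^{\Spec C}$ is a weak equivalence.
\end{enumerate}
\end{defi}

Under condition (1), the evaluation map in degree $n$ is the inclusion $\Num(P)\subset\Z^P$. Condition (2) then says that $\Z^{\Spec C}/C$ has zero cohomology. The constant ring $\Z$ is a numerical model, with $\Spec\Z=*$.

\begin{prop}\label{prop:cells}
Let $C$ be a numerical model and $Y=\Spec C$. Let $E\to M$ be a degreewise surjection of simplicial lattices whose kernel $L$ is connected, and let $u:\Num(M)\to C$ be any map. Then the pushout
\[C'=C\amalg_{\Num(M)}\Num(E)\]
is a numerical model, $C\to C'$ is a cofibration, and $\Spec C'=Y\times_ME$.
\end{prop}

\begin{proof}
The map $C\to C'$ is a cofibration by Lemma \ref{lemm:cofibration}, so $C'$ is cofibrant. Since $\Spec$ turns pushouts into pullbacks, $Y'=\Spec C'$ is $Y\times_ME$. The group $L$ acts on $Y'$ by translation in $E$.

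Fix $n$. Choose an isomorphism $C^n\cong\Num(P)$ and a splitting $E_n\cong M_n\oplus L_n$. Then
\[(C')^n\cong\Num(P)\amalg\Num(L_n)\cong\Num(P\oplus L_n),\]
which is condition (1). This identifies $Y'_n$ with $P\oplus L_n$, in such a way that $Y'_n\to Y_n$ is the first projection and $L_n$ translates the second summand. So $C'\subset\Z^{Y'}$ is stable under $L$, and $Q=\Z^{Y'}/C'$ is an $L$-module. By Lemma \ref{lemm:difference}, we have $H^p(L_n;Q^n)=0$ for $p>0$, and the natural map $\Z^Y/C\to Q$ is an isomorphism onto the invariants. As $\Z^Y/C$ has zero cohomology, so does $Q$, by Lemma \ref{lemm:lowest}.
\end{proof}

\begin{rem}
With $C=\Z$ and $M=0$, the proposition says that $\Num(L)\to\Z^L$ is a quasi-isomorphism for every connected simplicial lattice $L$. This contains the calculation for all the spaces $K(\Z,n)$, $n\geq 1$. The argument fails for polynomials with integer coefficients, since $t$ is not in the image of $D:\Z[t]\to\Z[t]$.
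\end{rem}

\section{Main theorem}\label{section:main}

Besides the Hurewicz theorems, we shall use three classical facts.
\begin{enumerate}
\item[(a)] A nilpotent space is of finite type if and only if its homotopy groups are finitely generated \cite[Theorem 4.5.2]{mayponto}.
\item[(b)] In a fibre sequence of connected spaces with nilpotent total space, the fibre is nilpotent \cite[Theorem II.2.2]{hmr}.
\item[(c)] For pointed $X$, the completion $\Z_\infty X$ is the homotopy limit of the cosimplicial space $[k]\mapsto\tZ^{k+1}X$ defined by the monad $\tZ$ \cite[I.4, X.4 and XI.4]{bk}. If $X$ is nilpotent, $X\to\Z_\infty X$ is a weak equivalence \cite[III.5 and V.3]{bk}.
\end{enumerate}

Fix a pointed connected space $X$ of finite type. A space that receives a map from $X$ is pointed by the image of the base point. We view the homotopy category of simplicial abelian groups as a full subcategory of the derived category $\cat{D}(\Z)$.

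\begin{defi}
A \emph{stage} consists of a numerical model $C$ and a map $f:X\to Y=\Spec C$, such that $Y$ is nilpotent of finite type and $f$ is onto on $\pi_1$. Its \emph{cone} is the reduced mapping cone $K=Y\cup_f(X\wedge\Delta^1)$.
\end{defi}

\begin{prop}\label{prop:step}
For every stage $(C,f)$ there are a stage $(C',f')$ and a cofibration $C\to C'$, such that $f$ is the composite $X\xrightarrow{f'}Y'\to Y$ and the induced map of cones $\tZ K'\to\tZ K$ is zero in $\cat{D}(\Z)$.
\end{prop}

\begin{proof}
The cone $K$ is of finite type, and it is simply connected by van Kampen's theorem. Its reduced chain complex is therefore homotopy equivalent to a complex of lattices concentrated in degrees $\geq 2$. By the Dold--Kan correspondence, we obtain a simplicial lattice $M$ with $M_0=M_1=0$ and a map
\[w:K\to M\]
whose linear extension $\tZ K\to M$ is a weak equivalence. Maps and homotopies into $M$ are automatically pointed, so this property depends only on the homotopy class of $w$.

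We first make $w$ polynomial on $Y$. The restriction $w|_Y$ is adjoint to a map $\Num(M)\to\Z^Y$. The source is cofibrant, and $C\to\Z^Y$ is a weak equivalence of fibrant objects. So this map is homotopic, by way of the path object $\Z^{Y\times\Delta^1}$, to one that factors through some $u:\Num(M)\to C$. By adjunction, $w|_Y$ is homotopic to $\Spec u$. Since $M$ is a Kan complex, the homotopy extends to $K$, and we may assume that $w|_Y=\Spec u$.

Let $E=\map_*(\Delta^1,M)\to M$ be the path fibration. It is a map of simplicial lattices. As $M$ is simply connected, it is degreewise surjective and its kernel $L=\Omega M$ is connected. Proposition \ref{prop:cells} gives a cofibration $C\to C'$ of numerical models with $Y'=Y\times_ME$. The restriction of $w$ to $X\wedge\Delta^1$ is adjoint to a map $X\to E$ that lifts $wf$, and this defines $f'$:
\[\xymatrix{
X\ar[r]^{f'}\ar[dr]_{f}&Y'\ar[r]\ar[d]&E\ar[d]\\
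&Y\ar[r]_{w}&M.
}\]
By construction, the composite $K'\to K\xrightarrow{w}M$ factors through the evaluation map $E\wedge\Delta^1\to M$, whose source is contractible. Hence $\tZ K'\to\tZ K\xrightarrow{\simeq}M$ is zero in $\cat{D}(\Z)$, as required.

It remains to check that $(C',f')$ is a stage. The space $Y'$ is connected because $Y$ and $L$ are. It is the homotopy fibre of $Y\to M$, so it is nilpotent by (b). It is of finite type by (a) and the long exact sequence of homotopy groups. Finally, treating the maps $X\to Y'\to Y$ as inclusions, we have an exact sequence
\[\pi_2(Y,X)\to\pi_2(Y,Y')\to\pi_1(Y',X)\to\pi_1(Y,X)=*.\]
The square above is a pullback of a fibration, so $\pi_2(Y,Y')\cong\pi_2(M,E)\cong\pi_2(M)$. Under this identification, the first map of the sequence is the composite
\[\pi_2(Y,X)\to\pi_2(K)\xrightarrow{\ w\ }\pi_2(M).\]
The Hurewicz theorem gives $\pi_2(K)\cong H_2(Y,X)$, and shows that $w$ is an isomorphism on $\pi_2$. The relative Hurewicz theorem shows that $\pi_2(Y,X)\to H_2(Y,X)$ is onto, since the pair is $1$-connected. So the composite is onto and $\pi_1(Y',X)=*$. This means that $f'$ is onto on $\pi_1$.
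\end{proof}

\begin{lemm}\label{lemm:tower}
Let $\{Y_s\}_{s\geq 0}$ be a tower of fibrations between nilpotent Kan complexes, and let $X\to Y_s$ be compatible maps with cones $K_s$. Suppose that every map $\tZ K_{s+1}\to\tZ K_s$ is zero in $\cat{D}(\Z)$. Then
\begin{enumerate}
\item the map $\colim_sH^*(Y_s;\Z)\to H^*(X;\Z)$ is an isomorphism,
\item the map $X\to\lim_sY_s$ is equivalent, under $X$, to $X\to\Z_\infty X$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $\colim_s\widetilde{H}^*(K_s;\Z)=0$, which gives (1). For (2), consider the tower of exact triangles
\[\tZ X\xrightarrow{\ i_s\ }\tZ Y_s\to\tZ K_s\to\tZ X[1],\]
and write $t_s:\tZ Y_{s+1}\to\tZ Y_s$ for the transition map. Let $s\geq 1$. The last map of the triangle is zero because it factors through $\tZ K_s\to\tZ K_{s-1}$, so $i_s$ is a split monomorphism in $\cat{D}(\Z)$. The composite of $t_s$ with $\tZ Y_s\to\tZ K_s$ is zero because it factors through $\tZ K_{s+1}\to\tZ K_s$, so $t_s$ lifts to a map $r_s:\tZ Y_{s+1}\to\tZ X$. As $t_si_{s+1}=i_s$, we find
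\[i_sr_s=t_s,\qquad r_si_{s+1}=\id.\]

For $k,n\geq 0$, the functor $\pi_n\tZ^k$ on simplicial abelian groups inverts weak equivalences, so it preserves these two identities. It follows that, for $s\geq 2$, the tower $\{\pi_n\tZ^{k+1}Y_s\}_s$ is the sum of the constant tower $\pi_n\tZ^{k+1}X$ and a tower whose transition maps are zero. By the Milnor sequence, the map $\tZ^{k+1}X\to\holim_s\tZ^{k+1}Y_s$ is a weak equivalence. Taking the homotopy limit over $[k]\in\Delta$, we see that the bottom map in the commutative square
\[\xymatrix{
X\ar[r]\ar[d]&\lim_sY_s\ar[d]\\
\Z_\infty X\ar[r]&\holim_s\Z_\infty Y_s
}\]
is a weak equivalence. So is the right vertical map, by (c) and because the limit of a tower of fibrations of Kan complexes is its homotopy limit.
\end{proof}

We can now prove part (3) of the theorem.

\begin{theo}\label{theo:main}
For a connected space $X$ of finite type, the unit $X\to\langle\Z^X\rangle$ is equivalent, under $X$, to $X\to\Z_\infty X$. It is a weak equivalence when $X$ is nilpotent.
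\end{theo}

\begin{proof}
Choose a base point. The ring $C_0=\Z$ and the map $X\to *$ form a stage. Applying Proposition \ref{prop:step} repeatedly, we get cofibrations of numerical models
\[\Z=C_0\to C_1\to C_2\to\cdots\]
and compatible maps $X\to Y_s=\Spec C_s$. Since $\Spec$ is right Quillen, the $Y_s$ form a tower of fibrations between Kan complexes, and Lemma \ref{lemm:tower} applies to it.

The colimit $C$ of the $C_s$ is cofibrant, and $\Spec C=\lim_sY_s$. The map $C\to\Z^X$ adjoint to $X\to\lim_sY_s$ is a weak equivalence, because it induces
\[H^*(C)=\colim_sH^*(C_s)\cong\colim_sH^*(Y_s;\Z)\cong H^*(X;\Z).\]
By Proposition \ref{prop:adjunction}, the unit at $X$ is therefore represented by $X\to\lim_sY_s$. The first claim now follows from Lemma \ref{lemm:tower}(2), and the second from (c).
\end{proof}

\begin{rem}
By adjunction, $\map_{\mathcal{S}}(W,X)\to\map_{c\mathcal{BR}ing}(\Z^X,\Z^W)$ is a weak equivalence for every space $W$ and every nilpotent space $X$ of finite type. In particular, the cochain functor is fully faithful on nilpotent spaces of finite type.
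\end{rem}

\end{document}
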